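\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\mc}{\mathcal}
\newcommand{\F}{\mathcal F}
\newcommand{\fsd}{F_{\sigma\delta}}
\newcommand{\ball}{\mathbb B}
\newcommand{\cont}{\mathfrak c}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\wK}{\widetilde K}
\newcommand{\wu}{\widetilde u}

\begin{document}

\title{$\mc F$-Borel classes of Banach spaces}
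\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 46B26, 54H05; Secondary 46B10, 54D35.}
\footnotetext{\emph{Key words and phrases}: $\mc F$-Borel class, bidual, weakly $\mc K$-analytic space, absolute complexity.}}

\begin{abstract}
We determine the $\F$-Borel classes which a Banach space can have in its bidual. If a non-reflexive space is $\F$-Borel there, then its unit ball is of an odd class $\alpha\geq3$ and the space itself is of class $\alpha$ or $\alpha+1$. Each of these possibilities occurs. We also show that a unit ball which is $\fsd$ in the bidual can fail to be $\F$-Borel in another compactification.
\end{abstract}

\section{Introduction}\label{s:intro}

A subset of a topological space is \emph{$\F$-Borel} if it can be built from closed sets by countable unions and countable intersections, with no use of complements. In metrizable spaces, these are just the Borel sets. Elsewhere they behave differently, and the class of a space may change from one compactification to another. A Banach space $E$ comes with a preferred ambient space, its bidual $E^{**}$ with the weak$^*$ topology, and the ball of $E^{**}$ is a compactification of the ball of $E$ with the weak topology. The position of $E$ in $E^{**}$ has been studied since Talagrand's work on weakly $\mc K$-analytic spaces \cite{T79}.

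This paper gives the complete list of $\F$-Borel classes of Banach spaces in their biduals. They are exactly the countable successor ordinals other than $2$. The unit ball is more restricted, since its class is always odd. In particular, the ball can be $\fsd$ while the space is not. The classification is Theorem \ref{t:main}. As an application of the same construction, Theorem \ref{t:absolute} answers a question of Kova\v r\'ik on the absolute complexity of unit balls.

The remainder of this section fixes the notation and reviews earlier work. Section \ref{s:schemes} describes $\F$-Borel sets by monotone operations, and Section \ref{s:omitted} shows which classes cannot occur. In Section \ref{s:chains}, we assign a compact space $K$ of `chains' to every non-trivial subset $M$ of the Cantor set. In Section \ref{s:functions}, we read off the complexity of $C(K)$, and of a related space, from that of $M$, and we prove the classification. Section \ref{s:absolute} deals with other compactifications.

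All topological spaces are Tychonoff and all Banach spaces are real. We write $\ball_E$ for the closed unit ball of $E$. Biduals always carry the weak$^*$ topology, unless the norm is mentioned. Limit ordinals count as even. We number the classes as in \cite{K1}.

\begin{definition}[$\F$-Borel classes]
Let $\F_1(X)$ be the family of closed subsets of a space $X$. For $2\leq\alpha<\omega_1$, let $\F_\alpha(X)$ consist of the countable unions (if $\alpha$ is even), or the countable intersections (if $\alpha$ is odd), of members of $\bigcup_{\beta<\alpha}\F_\beta(X)$.
\end{definition}

\begin{remark}\label{r:classes}
$(i)$ The classes increase with $\alpha$. Each is stable under finite unions, finite intersections and continuous preimages. The class $\F_3$ is $\fsd$.

$(ii)$ If $Y$ is closed in $X$ and $P\subset Y$, then $P\in\F_\alpha(Y)$ is equivalent to $P\in\F_\alpha(X)$.

$(iii)$ In the Cantor set $\Delta$, the class $\F_\alpha(\Delta)$ is $\mathbf\Sigma^0_\alpha$ for even $\alpha$ and $\mathbf\Pi^0_\alpha$ for odd $\alpha$. So these classes are pairwise distinct \cite[Theorem 22.4]{Ke}.
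\end{remark}

\begin{definition}[Class of a Banach space]
For an $\F$-Borel set $P\subset E^{**}$, we denote by $c(P)$ the least $\alpha$ with $P\in\F_\alpha(E^{**})$. We call $c(E)$ the \emph{class of $E$} and $c(\ball_E)$ the \emph{class of its ball}.
\end{definition}

\begin{remark}\label{r:banach}
$(i)$ We have $\ball_E=E\cap\ball_{E^{**}}$ and $E=\bigcup_n n\ball_E$. Hence $E$ is $\F$-Borel if and only if its ball is, and then $c(\ball_E)\leq c(E)\leq c(\ball_E)+1$.

$(ii)$ Reflexive spaces satisfy $c(\ball_E)=c(E)=1$. If $c(\ball_E)\leq2$, then $E$ is a countable union of weakly compact sets, so it is reflexive by the Baire theorem.

$(iii)$ For a closed subspace $H$ of $E$, we identify $H^{**}$ with the weak$^*$ closure of $H$ in $E^{**}$. Then $H^{**}\cap E=H$.

$(iv)$ A separable closed subspace $H$ of $E$ is $\F_3$ in $E^{**}$, because $H=\bigcap_k\bigcup_n(h_n+2^{-k}\ball_{E^{**}})$ for any norm dense sequence $(h_n)$ in $H$. The space $c_0(\Gamma)$ is $\F_3$ in $\ell_\infty(\Gamma)$, because for fixed $k$ and $n$ the condition ``at most $n$ coordinates exceed $2^{-k}$ in absolute value'' is closed.
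\end{remark}

A Banach space is \emph{weakly $\mc K$-analytic} if it is obtained from closed subsets of its bidual by the Suslin operation. This includes every space which is $\F$-Borel in its bidual. Talagrand \cite{T79} proved that weakly compactly generated (WCG) spaces and their subspaces are $\F_3$, and he asked whether all weakly $\mc K$-analytic spaces are. The problem was settled almost thirty years later:

\begin{theorem}[\cite{AAM}]\label{t:AAM}
Some weakly $\mc K$-analytic Banach space is not $\F_3$ in its bidual.
\end{theorem}

This is the closest earlier result. Further work on $\F_3$ Banach spaces can be found in \cite{KM}. As far as we know, no Banach space had been shown to have an exact class $\alpha>3$, and no class above $2$ had been excluded. In the separable setting, the possible Borel classes of Polishable subgroups have been classified, see \cite{FS,L}.

For topological spaces, more is known. A space is \emph{absolutely $\F_\alpha$} if it is $\F_\alpha$ in all its compactifications. Talagrand \cite{T85} found a space which is $\F_3$ in one compactification and not $\F$-Borel in another. Kova\v r\'ik \cite{K1} computed the absolute complexity of variants of this space, and in \cite{K2} he realized every closed interval of classes from $\F_3$ on as the set of complexities of a single space. Separable Banach spaces with the weak topology are absolutely $\F_3$ by \cite{KK}. In \cite[Section 2]{K2} it is asked whether a unit ball which is $\F_3$ in the bidual must be absolutely $\F_3$.

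We borrow three ideas. Our compact spaces are a simplified form of those built from Reznichenko's families of trees (see \cite[Section 8.4]{F}), which also underlie Theorem \ref{t:AAM}. Controlling complexity through closed discrete subsets of a separable metric space goes back to Talagrand \cite{T79,T85}; compare also \cite{A2}. Finally, the set $Z$ in Lemma \ref{l:Z} is modelled on the proof that WCG spaces are $\F_3$.

\section{Monotone representations}\label{s:schemes}

Given a family $\mc U$ of subsets of $\omega$ and a sequence $(F_i)_{i\in\omega}$ of subsets of $X$, put
\[ \mc U(F_i):=\{x\in X:\ \{i\in\omega: x\in F_i\}\in\mc U\}. \]

\begin{definition}[Schemes]
We call $\mc U$ an \emph{$\alpha$-scheme} if $\emptyset\notin\mc U$, the family $\mc U$ is closed under supersets, and $\mc U(H_i)\in\F_\alpha(Y)$ for every sequence $(H_i)$ of closed subsets of any space $Y$.
\end{definition}

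\begin{lemma}\label{l:scheme}
Every $P\in\F_\alpha(X)$ has the form $\mc U(F_i)$, where $\mc U$ is an $\alpha$-scheme and the sets $F_i$ are closed. If $X$ is $\sigma$-compact and $\alpha\geq2$, the sets $F_i$ can be taken compact.
\end{lemma}
\begin{proof}
For $\alpha=1$, take $\mc U=\{A:0\in A\}$. Suppose that $P$ is the union (the intersection) of sets $P_k=\mc U_k(F_{k,i})$ of lower classes. We index the closed sets by $\omega\times\omega$, and let $\mc U$ consist of those $A$ for which $\{i:(k,i)\in A\}\in\mc U_k$ holds for some $k$ (for all $k$).

Now let $X=\bigcup_nX_n$ with $X_n$ compact. For even $\alpha$, apply this step to the representation $P=\bigcup_{k,n}\mc U_k(F_{k,i}\cap X_n)$. For odd $\alpha\geq3$, the set $P$ is a countable intersection of sets of the even class $\alpha-1$, and we apply the step once more.
\end{proof}

\begin{corollary}\label{c:functionals}
Let $P$ be $\F$-Borel in $E^{**}$ and let $x\in E\setminus P$. There is a countable set $D\subset E^*$ such that $x+h\notin P$ whenever $h\in E$ is annihilated by all members of $D$.
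\end{corollary}
\begin{proof}
Write $P=\mc U(F_i)$. For each $i$ with $x\notin F_i$, choose a basic neighborhood of $x$ which misses $F_i$. Let $D$ consist of the functionals defining these neighborhoods. If $D$ annihilates $h$, then $\{i:x+h\in F_i\}\subset\{i:x\in F_i\}\notin\mc U$.
\end{proof}

\section{Classes which do not occur}\label{s:omitted}

A Banach space $E$ is \emph{weakly countably determined} if there are compact sets $F_i\subset E^{**}$, $i\in\omega$, such that for all $x\in E$ and $z\in E^{**}\setminus E$ some $F_i$ contains $x$ and omits $z$. By Lemma \ref{l:scheme}, every space which is $\F$-Borel in its bidual has this property. We need the following known fact.

\begin{proposition}[\cite{Vas,Val}; see also {\cite[Sections 6.1 and 7.2]{F}}]\label{p:projection}
Let $E$ be weakly countably determined and let $D\subset E^*$ be countable. Then there is a bounded linear projection $Q$ on $E$ with separable range such that $f\circ Q=f$ for every $f\in D$.
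\end{proposition}

\begin{proposition}[The class of a ball is odd]\label{p:odd}
If a Banach space $E$ is $\F$-Borel in its bidual, then $c(\ball_E)$ is odd.
\end{proposition}
\begin{proof}
Suppose that $\alpha:=c(\ball_E)$ is even. By Remark \ref{r:banach}\,$(ii)$ we have $\alpha\geq4$. So $\ball_E=\bigcup_{m\in\omega}P_m$, where $P_m\in\F_{\beta_m}(E^{**})$ and $3\leq\beta_m<\alpha$. We first prove a claim.

\emph{If $m\in\omega$, $s\in E$, $r>0$ and $D\subset E^*$ is countable, then some $x\in r\ball_E$ is annihilated by $D$ and satisfies $s+x\notin P_m$.}

Take $Q$ from Proposition \ref{p:projection} and put $H:=\ker Q$. Then $D$ annihilates $H$. If the claim fails, then $s+r\ball_H\subset P_m$. Since $P_m\subset E$ and $H^{**}\cap E=H$, this gives
\[ \ball_H=\{z\in\ball_{E^{**}}\cap H^{**}:\ s+rz\in P_m\}\in\F_{\beta_m}(E^{**}). \]
Next, we have
\[ \ball_E=\{z\in\ball_{E^{**}}:\ Q^{**}z\in Q(E),\ \ z-Q^{**}z\in(1+\|Q\|)\ball_H\}. \]
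The operator $Q^{**}$ is weak$^*$ continuous, and $Q(E)$ is $\F_3$ by Remark \ref{r:banach}\,$(iv)$. Hence $\ball_E\in\F_{\beta_m}(E^{**})$, contrary to the choice of $\alpha$. The claim is proved.

We now construct vectors $x_m$ and countable sets $\emptyset=D_0\subset D_1\subset\dots\subset E^*$. Given $D_m$ and $x_i$ for $i<m$, use the claim to find $x_m\in2^{-m-1}\ball_E$, annihilated by $D_m$, such that $x_0+\dots+x_m\notin P_m$. Let $D_{m+1}$ be the union of $D_m$ and the set which Corollary \ref{c:functionals} assigns to $P_m$ and $x_0+\dots+x_m$.

The vector $x:=\sum_ix_i$ belongs to $\ball_E$. For every $m$, the tail $\sum_{i>m}x_i$ is annihilated by $D_{m+1}$, and so $x\notin P_m$. This is a contradiction.
\end{proof}

\section{Special sets of ordinals}\label{s:chains}

From now on, $d$ is a compatible metric on the Cantor set $\Delta$, and $M$ is a set with $\emptyset\neq M\subsetneq\Delta$. We denote by $\Gamma$ the initial ordinal of cardinality $\cont$, and we identify subsets of $\Gamma$ with points of $2^\Gamma$.

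\subsection{Chains}

\begin{notation}\label{n:labels}
Consider the triples $(y,t,\mc C)$, where $y\in M$, $t\in\Delta\setminus M$, and $\mc C$ is a countable family of pairwise disjoint, non-empty finite subsets of $\Gamma$. To every $\gamma\in\Gamma$ we assign such a triple $(y_\gamma,t_\gamma,\mc C_\gamma)$, so that $\bigcup\mc C_\gamma\subset\gamma$ and each triple is assigned to cofinally many $\gamma$.
\end{notation}

Such an assignment exists. There are $\cont$ triples, so we can split $\Gamma$ into sets of size $\cont$ indexed by them. To $\gamma$ from the set indexed by $(y,t,\mc C)$ we assign this triple if $\bigcup\mc C\subset\gamma$, and $(y,t,\emptyset)$ otherwise. The first case occurs cofinally often, because countable subsets of $\Gamma$ are bounded.

\begin{definition}[Chains and branches]\label{d:chain}
A set $C\subset\Gamma$ is a \emph{chain} if every $\gamma\in C$ with $C\cap\gamma\neq\emptyset$ satisfies
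\[ C\cap\gamma\in\mc C_\gamma\qquad\text{and}\qquad d(y_\gamma,t_{\min C})\leq2^{-|C\cap\gamma|}. \]
We denote the set of all chains by $K$. An infinite chain $B$ is called a \emph{branch}. We write $t(B):=t_{\min B}$, and $B|n$ stands for the set of the first $n$ elements of $B$.
\end{definition}

The empty set and all singletons are chains, and so are initial segments of chains. Every branch $B$ has order type $\omega$. Along $B$, the points $y_\gamma\in M$ converge to $t(B)\notin M$.

\begin{lemma}\label{l:chains}
\begin{enumerate}[(i)]
\item If chains $C$ and $C'$ have two common points $\gamma<\delta$, then $C\cap\delta=C'\cap\delta$.
\item A branch has finite intersection with every other chain.
\item $K$ is a compact subset of $2^\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: Both sets contain $\gamma$ and belong to the disjoint family $\mc C_\delta$.

$(ii)$: If two chains have infinite intersection, then it is cofinal in both. By $(i)$, the chains are equal.

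$(iii)$: Let $S$ lie in the closure of $K$, and let $\gamma<\delta$ be points of $S$. Fix a chain $C$ containing $\gamma$ and $\delta$. For each $\eta<\delta$, some chain agrees with $S$ on $\{\eta,\gamma,\delta\}$. By $(i)$, it agrees with $C$ below $\delta$. Hence $S\cap\delta=C\cap\delta$, and $S$ satisfies the conditions of Definition \ref{d:chain} at $\delta$.
\end{proof}

\subsection{Large sets}

\begin{definition}
A set $S\subset\Gamma$ is \emph{large} if there is $\xi\in\Gamma$ such that every non-empty finite set $I\subset\Gamma\setminus\xi$ belongs to $\mc C_\gamma$ for some $\gamma\in S$. Otherwise, $S$ is \emph{small}.
\end{definition}

\begin{lemma}\label{l:large}
\begin{enumerate}[(i)]
\item For $y\in M$, the set $\{\gamma:y_\gamma=y\}$ is not covered by countably many small sets.
\item Let $t\in\Delta\setminus M$. Let $S_n$, $n\geq1$, be large sets such that $d(y_\gamma,t)\leq2^{-n}$ for all $\gamma\in S_n$. Then there is a branch $\{\gamma_0<\gamma_1<\dots\}$ with $\gamma_n\in S_n$ for all $n\geq1$.
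\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: Let $S_n$, $n\in\omega$, be small. Choose non-empty finite sets $I_n$, each lying above the previous ones, such that $I_n\notin\mc C_\gamma$ for all $\gamma\in S_n$. Some $\gamma$ satisfies $y_\gamma=y$ and $\mc C_\gamma=\{I_n:n\in\omega\}$. This $\gamma$ lies in no $S_n$.

$(ii)$: Let $\xi_n$ witness that $S_n$ is large. Choose $\gamma_0$ above all $\xi_n$ with $t_{\gamma_0}=t$. Then recursively pick $\gamma_n\in S_n$ with $\{\gamma_0,\dots,\gamma_{n-1}\}\in\mc C_{\gamma_n}$. Since $\bigcup\mc C_{\gamma_n}\subset\gamma_n$, the sequence increases, and it forms a branch.
\end{proof}

\section{Functions on chains and their complexity}\label{s:functions}

We identify $C(K)^*$ with the space of Radon measures on $K$. Bounded Borel functions on $K$ are regarded, isometrically, as elements of $C(K)^{**}$. By dominated convergence, a bounded pointwise convergent sequence of such functions converges in $C(K)^{**}$. For $z\in C(K)^{**}$ and $C\in K$, we write $z(C)$ for the value of $z$ at the Dirac measure of $C$.

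Our plan is as follows. We first enclose $C(K)$ in an $\fsd$ set on which the only obstacle to continuity is a jump at a branch. We then exclude the jumps using an $\F$-Borel description of $M$. Finally, we show that any other way of excluding them yields a description of $M$ of the same class.

\begin{notation}
For a finite set $I\subset\Gamma$, let $u_I\in C(K)$ be the indicator function of $\{C\in K:I\subset C\}$, and let $u_\gamma:=u_{\{\gamma\}}$. Put
\[ G:=\{u_I:I\text{ is a finite chain}\},\qquad G_C:=\{g\in G:g(C)=1\}\quad(C\in K). \]
For a branch $B$, let $\chi_B$ be the indicator function of the single point $B\in K$, and let
\[ \osc_B(z):=\limsup_{n\to\infty}|z(B)-z(B|n)|\qquad(z\in C(K)^{**}). \]
\end{notation}

If $|I|\geq2$ and $I$ is contained in a chain $C$, then Lemma \ref{l:chains}\,$(i)$ gives $u_I=u_J$, where $J$ is the initial segment of $C$ ending with $\max I$. Moreover, $u_J(C')=1$ holds exactly when $J$ is an initial segment of $C'$. In particular, $G\cup\{0\}$ is closed under products, and $\spn G$ is norm dense in $C(K)$ by the Stone--Weierstrass theorem.

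The set $G_C$ is finite if $C$ is finite, and countably infinite if $C$ is a branch. By Lemma \ref{l:chains}\,$(ii)$,
\begin{equation}\label{e:limit}
\text{for a branch $B$, every injective sequence in $G_B$ converges to $\chi_B$.}
\end{equation}
Each $\osc_B$ is a seminorm bounded by $2\|\cdot\|$. It vanishes on $C(K)$ and at $\chi_{B'}$ for $B'\neq B$, while $\osc_B(\chi_B)=1$.

\subsection{An \texorpdfstring{$\fsd$}{F-sigma-delta} set containing \texorpdfstring{$C(K)$}{C(K)}}

\begin{lemma}\label{l:L}
The closure $L$ of $G$ in $C(K)^{**}$ is a scattered compact space contained in $G\cup\{0\}\cup\{\chi_B:B\text{ is a branch}\}$.
\end{lemma}
\begin{proof}
Let $\mu$ be a positive measure on $K$ and let $\varepsilon>0$. We claim that
\[ G(\mu,\varepsilon):=\Big\{g\in G:\int g\,d\mu\geq\varepsilon\Big\} \]
is covered by a finite set together with the sets $G_B$ for the finitely many branches $B$ with $\mu(\{B\})\geq\varepsilon$. Otherwise, $G(\mu,\varepsilon)$ contains an injective sequence $(g_n)$ which avoids these sets $G_B$. The sets $\{g_n=1\}$ have measure at least $\varepsilon$, so some $C\in K$ belongs to infinitely many of them. Then $C$ is a branch, and $\mu(\{C\})\geq\varepsilon$ by \eqref{e:limit}. This contradicts the choice of $(g_n)$.

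Every point of $L\setminus G$ is the limit of a free ultrafilter on $G$. If the ultrafilter contains $G_B$ for a branch $B$, its limit is $\chi_B$ by \eqref{e:limit}. If not, then it contains none of the sets $G(\mu,\varepsilon)$, and its limit is $0$. This proves the inclusion.

For a finite chain $I$, the set $\{z\in L:z(I)>0\}=G_I$ is a finite neighborhood of $u_I$ in $L$. For a branch $B$, the set $\{z\in L:z(B)>0\}=G_B\cup\{\chi_B\}$ is a neighborhood of $\chi_B$ in $L$. So the second derived set of $L$ is contained in $\{0\}$.
\end{proof}

\begin{lemma}\label{l:Z}
There is a set $Z\in\F_3(C(K)^{**})$ such that
\[ C(K)=\{z\in Z:\ \osc_B(z)=0\text{ for every branch }B\}. \]
\end{lemma}
\begin{proof}
Consider the operator $C(K)^*\to C(L)$ which sends $\mu$ to the function $z\mapsto z(\mu)$. Let $W\subset C(K)^{**}$ be the image of $\ball_{C(L)^*}$ under its adjoint. Then $W$ is compact and absolutely convex, and it contains $L$. Every Radon measure on a scattered compact space is purely atomic \cite{R}. Hence $W$ lies in the norm closure of $\spn L$. Put
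\[ Z:=\bigcap_{k\in\omega}\bigcup_{n\in\omega}\big(nW+2^{-k}\ball_{C(K)^{**}}\big). \]
This is an $\F_3$ set. It contains $C(K)$ and it lies in the norm closure of $\spn L$.

Let $z\in Z$ satisfy $\osc_B(z)=0$ for all $B$, and let $\varepsilon>0$. By Lemma \ref{l:L}, there are $f\in C(K)$, finitely many distinct branches $B_j$ and scalars $a_j$ with $\|z-f-\sum_ja_j\chi_{B_j}\|\leq\varepsilon$. Applying $\osc_{B_j}$ gives $|a_j|\leq2\varepsilon$. Since $\|\sum_ja_j\chi_{B_j}\|=\max_j|a_j|$, we get $\|z-f\|\leq3\varepsilon$. Thus $z\in C(K)$.
\end{proof}

\subsection{Upper estimates}

\begin{definition}
For a closed set $F\subset\Delta$, an integer $m\geq1$ and $\varepsilon\geq0$, let $T(F,m,\varepsilon)$ be the set of all $z\in C(K)^{**}$ such that
\[ |z(B)-z(B|n)|\leq\varepsilon\quad\text{for all $n\geq m$ and all branches $B$ with }\dist(t(B),F)>2^{-n}. \]
Here $\dist(t,\emptyset)=\infty$. For an arbitrary set $S\subset\Delta$, put
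\[ A(S,\varepsilon):=\bigcup\{T(Y,m,\varepsilon):\ Y\subset S\text{ finite},\ m\geq1\}. \]
\end{definition}

The sets $T(F,m,\varepsilon)$ are closed and they increase with $F$. Directly from the definition,
\begin{equation}\label{e:perturb}
z\in A(S,\varepsilon),\ \ \|z-z'\|\leq\eta\quad\Longrightarrow\quad z'\in A(S,\varepsilon+2\eta).
\end{equation}
The next lemma rests on the fact that a distant tail of a branch meets a given finite set at most once, uniformly over all branches.

\begin{lemma}\label{l:tail}
Let $f=\sum_{\gamma\in\Phi}a_\gamma u_\gamma+h$, where $\Phi\subset\Gamma$ is finite and $h$ is a linear combination of functions $u_I$ for finite chains $I$ with $|I|\neq1$. Then for every $\varepsilon\geq0$ we have
\[ f\in A\big(\{y_\gamma:\gamma\in\Phi,\ |a_\gamma|>\varepsilon\},\ \varepsilon\big). \]
\end{lemma}
\begin{proof}
Choose $m\geq1$ larger than $|I|$ for all $I$ occurring in $h$, and larger than $|J|$ for all $J\in\bigcup_{\delta\in\Phi}\mc C_\delta$ which meet $\Phi$. There are only finitely many such $J$, since each $\mc C_\delta$ is disjoint.

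Let $B$ be a branch and let $n\geq m$. A finite chain $I$ with $|I|\neq1$ is contained in $B$ only if it is an initial segment of $B$. Hence $h(B)=h(B|n)$. The tail $B\setminus(B|n)$ cannot contain two points $\gamma<\delta$ of $\Phi$, for then $J=B\cap\delta\in\mc C_\delta$ would meet $\Phi$ and have at least $m$ elements.

So either $f(B)=f(B|n)$, or $f(B)-f(B|n)=a_\gamma$ for some $\gamma\in\Phi$ in the tail. In the second case, $d(y_\gamma,t(B))\leq2^{-n}$. Therefore $f\in T(Y,m,\varepsilon)$ for $Y=\{y_\gamma:\gamma\in\Phi,\ |a_\gamma|>\varepsilon\}$.
\end{proof}

\begin{lemma}\label{l:P}
Let $\alpha\geq3$ be odd, $S\in\F_\alpha(\Delta)$ and $\varepsilon>0$. There is a set $P(S,\varepsilon)\in\F_\alpha(C(K)^{**})$ containing $A(S,\varepsilon)$ such that $\osc_B(z)\leq\varepsilon$ whenever $z\in P(S,\varepsilon)$ and $t(B)\notin S$.
\end{lemma}
\begin{proof}
Fix $m\geq1$. By induction on $\beta$, we find for every $R\in\F_\beta(\Delta)$ a set $T_m(R)\in\F_\beta(C(K)^{**})$ such that
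\begin{enumerate}[(a)]
\item $T(Y,m,\varepsilon)\subset T_m(R)$ for every finite $Y\subset R$;
\item $\osc_B(z)\leq\varepsilon$ whenever $z\in T_m(R)$ and $t(B)\notin R$.
\end{enumerate}
For closed $R$, the set $T(R,m,\varepsilon)$ works. If $R=\bigcap_kR_k$ with $R_k$ of lower classes, take $\bigcap_kT_m(R_k)$. If $R=\bigcup_kR_k$ with $R_k$ of lower classes, we may assume that the sets $R_k$ increase, and we take $\bigcup_kT_m(R_k)$. Here (a) holds because a finite subset of $R$ lies in one $R_k$.

Now write $S=\bigcap_kS_k$ with $S_k\in\F_{\alpha-1}(\Delta)$, and put $P(S,\varepsilon):=\bigcap_k\bigcup_mT_m(S_k)$. The class $\F_{\alpha-1}$ is stable under countable unions, so this set is $\F_\alpha$. The two required properties follow from (a) and (b).
\end{proof}

\begin{proposition}\label{p:upper}
If $\alpha\geq3$ is odd and $M\in\F_\alpha(\Delta)$, then $C(K)\in\F_\alpha(C(K)^{**})$.
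\end{proposition}
\begin{proof}
By Lemma \ref{l:tail}, $\spn G\subset A(M,0)$. By \eqref{e:perturb}, it follows that $C(K)\subset A(M,\varepsilon)$ for every $\varepsilon>0$. Every branch satisfies $t(B)\notin M$, so Lemmas \ref{l:Z} and \ref{l:P} give $C(K)=Z\cap\bigcap_{j\geq1}P(M,1/j)$.
\end{proof}

To reach the even classes, we make some of the vectors $u_\gamma$ longer. Let
\[ V:=C(K)\oplus_\infty c_0(\Gamma),\qquad\text{so that}\qquad V^{**}=C(K)^{**}\oplus_\infty\ell_\infty(\Gamma). \]
For a function $w:\Gamma\to[0,\infty)$, put $v^w_\gamma:=(u_\gamma,w(\gamma)e_\gamma)$, where $e_\gamma$ is the unit vector of $c_0(\Gamma)$. Let $E_w$ be the norm closed linear span of these vectors in $V$.

\begin{proposition}\label{p:weighted}
Let $\alpha\geq3$ be odd and let $M=\bigcup_{j\geq1}M_j$, where the sets $M_j\in\F_\alpha(\Delta)$ increase. Put $w(\gamma):=\min\{j:y_\gamma\in M_j\}$. Then $\ball_{E_w}\in\F_\alpha(E_w^{**})$.
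\end{proposition}
\begin{proof}
We show that
\begin{equation}\label{e:ball}
\ball_{E_w}=\Big\{(z,z')\in\ball_{E_w^{**}}:\ z\in Z\cap\bigcap_{j\geq1}P(M_j,3/j),\ \ z'\in c_0(\Gamma)\Big\}.
\end{equation}
This suffices, since the right-hand side is $\F_\alpha$ by Remark \ref{r:banach}\,$(iv)$.

Let $(f,f')\in\ball_{E_w}$ and $j\geq1$. Choose a finite sum $x=\sum_{\gamma\in\Phi}a_\gamma v^w_\gamma$ with $\|x\|\leq1$ and $\|x-(f,f')\|\leq1/j$. The second coordinate of $x$ gives $|a_\gamma|\leq1/w(\gamma)$. So $|a_\gamma|>1/j$ implies $w(\gamma)<j$, and hence $y_\gamma\in M_j$. By Lemma \ref{l:tail}, we have $\sum_\gamma a_\gamma u_\gamma\in A(M_j,1/j)$. By \eqref{e:perturb}, we get $f\in A(M_j,3/j)\subset P(M_j,3/j)$. This proves one inclusion.

Conversely, let $(z,z')$ belong to the right-hand side of \eqref{e:ball}. For every branch $B$ and every $j$ we have $t(B)\notin M_j$, and so $\osc_B(z)\leq3/j$. Lemma \ref{l:Z} gives $z\in C(K)$. Thus $(z,z')\in V\cap E_w^{**}=E_w$.
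\end{proof}

\subsection{The lower estimate}

\begin{proposition}\label{p:lower}
Let $2\leq\alpha<\omega_1$ and $w:\Gamma\to[0,\infty)$. Suppose that a set $P\in\F_\alpha(V^{**})$ contains $v^w_\gamma$ for every $\gamma$, and contains $(\chi_B,0)$ for no branch $B$. Then $M\in\F_\alpha(\Delta)$.

In particular, this conclusion holds if some $P\in\F_\alpha(C(K)^{**})$ satisfies $\{u_\gamma:\gamma\in\Gamma\}\subset P\subset C(K)$.
\end{proposition}
\begin{proof}
By Lemma \ref{l:scheme}, $P=\mc U(F_i)$ for an $\alpha$-scheme $\mc U$ and compact sets $F_i$. These sets are norm bounded. For $i\in\omega$ and $y\in M$, put
\[ S_{i,y}:=\{\gamma\in\Gamma:\ y_\gamma=y,\ v^w_\gamma\in F_i\},\qquad
H_i:=\overline{\{y\in M:\ S_{i,y}\text{ is large}\}}^{\,\Delta}. \]
We prove that $M=\mc U(H_i)$, which implies $M\in\F_\alpha(\Delta)$.

Let $y\in M$. By Lemma \ref{l:large}\,$(i)$, there is $\gamma$ with $y_\gamma=y$ which avoids all those sets $S_{i,y}$ that are small. If $v^w_\gamma\in F_i$, then $\gamma\in S_{i,y}$, so $S_{i,y}$ is large and $y\in H_i$. Since $v_\gamma^w\in P$ and $\mc U$ is closed under supersets, we get $y\in\mc U(H_i)$.

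Suppose now that $t\in\mc U(H_i)\setminus M$. The set $N:=\{i:t\in H_i\}$ belongs to $\mc U$, so it is non-empty. Let $(i_n)_{n\geq1}$ be a sequence in $N$ which takes every value from $N$ infinitely often. Choose $y^n\in M$ such that $d(y^n,t)\leq2^{-n}$ and $S_{i_n,y^n}$ is large. Lemma \ref{l:large}\,$(ii)$ yields a branch $B=\{\gamma_0<\gamma_1<\dots\}$ with $v^w_{\gamma_n}\in F_{i_n}$ for all $n\geq1$.

Fix $i\in N$ and let $n$ run through the indices with $i_n=i$. By \eqref{e:limit}, $u_{\gamma_n}\to\chi_B$. The vectors $w(\gamma_n)e_{\gamma_n}$ are disjointly supported, and they are bounded because $F_i$ is. So they tend weakly to $0$. Hence $(\chi_B,0)\in F_i$. As this holds for all $i\in N$, we obtain $(\chi_B,0)\in P$, a contradiction.

For the last statement, take $w=0$ and the set $P\times\{0\}$. The functions $\chi_B$ are not continuous, so they lie outside $P$.
\end{proof}

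\subsection{Complexity of Banach spaces}

\begin{theorem}\label{t:main}
A pair of countable ordinals is equal to $(c(\ball_E),c(E))$ for some Banach space $E$ if and only if it is one of
\[ (1,1),\qquad(\alpha,\alpha),\qquad(\alpha,\alpha+1),\qquad\text{where $3\leq\alpha<\omega_1$ is odd.} \]
The pairs with $\alpha\geq3$ are attained by spaces of density $\cont$, and the pairs $(\alpha,\alpha)$ are attained by spaces of the form $C(K)$.
\end{theorem}
\begin{proof}
By Proposition \ref{p:odd} and Remark \ref{r:banach}\,$(i)$ and $(ii)$, no other pair can occur. Reflexive spaces give $(1,1)$. Let $\alpha\geq3$ be odd.

First choose $M\in\F_\alpha(\Delta)\setminus\F_{\alpha-1}(\Delta)$ and let $E:=C(K)$. Proposition \ref{p:upper} gives $c(E)\leq\alpha$. The ball $\ball_E$ contains all $u_\gamma$, so it is not $\F_{\alpha-1}$ by Proposition \ref{p:lower}. Hence $c(\ball_E)=c(E)=\alpha$.

Next choose $M\in\F_{\alpha+1}(\Delta)\setminus\F_\alpha(\Delta)$, and write it as an increasing union of $\F_\alpha$ sets. Let $E:=E_w$ be the space from Proposition \ref{p:weighted}, so that $c(\ball_E)\leq\alpha$. The space $E$ contains every $v^w_\gamma$ and no $(\chi_B,0)$. By Proposition \ref{p:lower} it is not $\F_\alpha$ in $V^{**}$, and hence not in $E^{**}$. The inequality $c(E)\leq c(\ball_E)+1$ now forces $c(\ball_E)=\alpha$ and $c(E)=\alpha+1$.

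Both spaces are spanned by $\cont$ vectors and contain a $1$-separated set of size $\cont$.
\end{proof}

\begin{corollary}
\begin{enumerate}[(i)]
\item A countable ordinal is the class of some Banach space if and only if it is a successor ordinal different from $2$.
\item There is a Banach space which is not $\fsd$ in its bidual, although its unit ball is.
\end{enumerate}
\end{corollary}

\begin{remark}
$(i)$ Weakly $\mc K$-analytic spaces of density less than the bounding number $\mathfrak b$ are WCG \cite[Theorem 8]{A1}. So under Martin's axiom, the density $\cont$ is the least possible for all classes above $3$.

$(ii)$ Each of our spaces $C(K)$ is an extension of one WCG space by another. Indeed, restrict functions to $K_1:=\{C\in K:|C|\leq1\}$. The range $C(K_1)$ is isomorphic to $c_0(\Gamma)$. The kernel is spanned by the functions $u_I$ for finite chains $I$ with $|I|\geq2$. For each fixed value of $|I|$, these have disjoint supports, so they form a relatively weakly compact set.
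\end{remark}

\section{Absolute complexity of unit balls}\label{s:absolute}

In this section $M$ is analytic. We enlarge $K$ to
\[ \wK:=\{S\subset\Gamma:\ S\text{ is contained in a chain}\}. \]
This space is compact, being the image of $K\times2^\Gamma$ under the map $(C,D)\mapsto C\cap D$. For finite $I\subset\Gamma$, let $\wu_I\in C(\wK)$ be the indicator function of $\{S\in\wK:I\subset S\}$. These functions span a norm dense subspace of $C(\wK)$.

The following proposition is in the spirit of the positive results of \cite{AAM} on unconditional bases. We include a direct proof.

\begin{proposition}\label{p:adequate}
The space $C(\wK)$ is $\F_3$ in its bidual.
\end{proposition}
\begin{proof}
Fix a continuous surjection $\varphi:\omega^\omega\to M$, and choose $\sigma_\gamma\in\omega^\omega$ with $\varphi(\sigma_\gamma)=y_\gamma$. Put $\Lambda(k,n):=\{\gamma:\sigma_\gamma(k)\leq n\}$. For $\Lambda\subset\Gamma$, define an operator on $C(\wK)$ by $R_\Lambda f(S):=f(S\cap\Lambda)$. We have $\|R_\Lambda\|=1$ and $R_\Lambda R_{\Lambda'}=R_{\Lambda\cap\Lambda'}$. Let $\widetilde W$ be the closed absolutely convex hull of all $\wu_I$ in $C(\wK)^{**}$. The sets
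\[ Z_1:=\bigcap_{j,k}\bigcup_n\big\{z:\|z-R^{**}_{\Lambda(k,n)}z\|\leq2^{-j}\big\},\qquad
Z_2:=\bigcap_j\bigcup_n\big(n\widetilde W+2^{-j}\ball_{C(\wK)^{**}}\big) \]
are $\F_3$ and contain $C(\wK)$. We show that every $z\in Z_1\cap Z_2$ belongs to $C(\wK)$.

Let $\varepsilon>0$. Choose $n_k$ with $\|z-R^{**}_{\Lambda(k,n_k)}z\|\leq2^{-k-1}\varepsilon$ for $k\in\omega$. Put $\Lambda_k:=\bigcap_{i\leq k}\Lambda(i,n_i)$ and $\Lambda:=\bigcap_k\Lambda_k$. By the triangle inequality, $\|z-R^{**}_{\Lambda_k}z\|\leq\varepsilon$ for all $k$.

For every $S\in\wK$, some $S\cap\Lambda_k$ is finite. Otherwise $S$ lies in a branch $B$, and we can pick distinct $\gamma_k\in S\cap\Lambda_k$. The sequence $(\sigma_{\gamma_k})$ is bounded in each coordinate, so $(y_{\gamma_k})$ has a cluster point in $M$. This is impossible, as it converges to $t(B)\notin M$.

Consequently, the open sets $O_k:=\{S\in\wK:S\cap\Lambda_k\not\subset\Lambda\}$ decrease to $\emptyset$. For every measure $\mu$ on $\wK$ we get
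\[ \|R^*_{\Lambda_k}\mu-R^*_\Lambda\mu\|\leq2|\mu|(O_k)\to0. \]
It follows that $\|z-R^{**}_\Lambda z\|\leq\varepsilon$.

Since $S\cap\Lambda$ is finite for every $S\in\wK$, each injective sequence in $\{\wu_I:I\subset\Lambda\}$ tends to $0$ pointwise, and hence weakly. By the theorems of Eberlein--\v Smulian and Krein, the norm closed absolutely convex hull of this set is weakly compact. It contains every $R_\Lambda\wu_I$, so it contains $R_\Lambda^{**}\widetilde W$. As $z\in Z_2$, we conclude that $R^{**}_\Lambda z\in C(\wK)$. Thus $z$ is within $\varepsilon$ of $C(\wK)$.
\end{proof}

The space $C(K)$ is a quotient of $C(\wK)$, so it is weakly $\mc K$-analytic. If $M$ is not Borel, then $C(K)$ is not $\F$-Borel in its bidual by Proposition \ref{p:lower}. This gives another proof of Theorem \ref{t:AAM}. It also shows that the spaces $C(K)$ from Theorem \ref{t:main} are all quotients of $\F_3$ spaces.

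We finish with the question from \cite{K2}. We use \cite[Corollary 3.3]{K1}: if $X$ is a closed $C^*$-embedded subspace of $Y$, then every compactification of $X$ is equivalent to the closure of $X$ in some compactification of $Y$.

\begin{theorem}\label{t:absolute}
There is a Banach space $E$ with the following properties:
\begin{enumerate}[(i)]
\item $E$ is $\fsd$ in its bidual, and so is $\ball_E$;
\item $\ball_E$ with the weak topology has a compactification in which it is not $\F$-Borel.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M$ be analytic and not Borel, and let $E:=C(\wK)$. Then $(i)$ holds by Proposition \ref{p:adequate}. Consider the sets
\[ \widetilde X:=\{\wu_{\{\gamma\}}:\gamma\in\Gamma\}\cup\{0\}\subset\ball_E,\qquad X:=\{u_\gamma:\gamma\in\Gamma\}\cup\{0\}\subset C(K) \]
with their weak topologies. The set $\widetilde X$ is weakly closed. Indeed, a weak limit of the functions $\wu_{\{\gamma\}}$ along a free ultrafilter on $\Gamma$ vanishes at all finite sets, and these are dense in $\wK$.

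Restriction to $K$ is a continuous bijection $\widetilde X\to X$. Evaluation at $\{\gamma\}$ shows that $u_\gamma$ is isolated in $X$. Given a positive measure $\mu$ on $\wK$, lift it to a positive measure on $K\times2^\Gamma$ through the surjection $(C,D)\mapsto C\cap D$, and let $\nu$ be the projection of the lift to $K$. Then
\[ 0\leq\int\wu_{\{\gamma\}}\,d\mu\leq\int u_\gamma\,d\nu\qquad\text{for all }\gamma\in\Gamma. \]
So the inverse map is continuous at $0$ as well, and $\widetilde X$ is homeomorphic to $X$.

The ball $\ball_E$ is $\mc K$-analytic in the weak topology, hence Lindel\"of and normal. Therefore $\widetilde X$ is $C^*$-embedded in it. By the result quoted above, $\ball_E$ has a compactification $Y$ in which the closure of $\widetilde X$ is equivalent to the closure of $X$ in $C(K)^{**}$. If $\ball_E$ were $\F$-Borel in $Y$, then $\widetilde X=\ball_E\cap\overline{\widetilde X}{}^{\,Y}$ would be $\F$-Borel in its closure. Then $X$ would be $\F$-Borel in $C(K)^{**}$, and $M$ would be Borel by Proposition \ref{p:lower}. This contradiction proves $(ii)$.
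\end{proof}

Our examples of even class are subspaces of $C(K)\oplus_\infty c_0(\Gamma)$, and all our examples have density $\cont$. This leaves two questions.

\begin{problem}
\begin{enumerate}[(i)]
\item Can the space of all continuous functions on a compact space have an even class in its bidual?
\item Is it provable in ZFC that all the pairs in Theorem \ref{t:main} are attained by spaces of density $\mathfrak b$?
\end{enumerate}
\end{problem}

\end{document}
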